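\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}_s}
\newcommand{\J}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Per}{\mathrm{Per}_s}

\begin{document}

\title[Planar cones in fractional capillarity]{A short proof of the classification\\ of planar cones in fractional capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipierro, Maggi and Valdinoci proved that a nontrivial cone minimizing the fractional capillarity energy in a half-plane is the sector prescribed by the fractional Young's law. We give a short, self-contained proof which uses no extension problem, maximum principle or Euler--Lagrange equation. One elementary estimate is applied twice: at the vertex it shows that the cone is a sector, and at a point of the interface it determines the angle. In an independent final section we also shorten the proofs of the boundary monotonicity formula and of the homogeneity of blow-up limits in a half-space.
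\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the classification, due to Dipierro, Maggi and Valdinoci~\cite{DMV22}, of the planar minimizing cones for the fractional capillarity energy.

\medskip

In the theory of Gau{\ss}, the energy of a droplet is the area of its free surface plus $\sigma$ times the area that it wets on the container, with $\sigma\in(-1,1)$. At equilibrium the contact angle $\vartheta$ obeys {\bf Young's law} $\cos\vartheta=-\sigma$. Maggi and Valdinoci~\cite{MV17} replaced both areas by long-range interactions, modeled on the fractional perimeter of~\cite{CRS10}, and derived a {\bf fractional Young's law} for droplets that are regular up to the wall. This law was studied further in~\cite{DMV17,DDV22}. When regularity is not assumed, blowing up at a contact point leads to minimizing cones in a half-space, and one needs to know which cones can occur.

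\medskip

We adopt the setting of~\cite{DMV22}. Fix $n\ge2$, $s\in(0,1)$ and $\sigma\in(-1,1)$, and let $H:=\{x\in\R^n: x_n>0\}$. Sets are measurable and are identified when they differ by a null set. We write $A^c:=\R^n\setminus A$ and $AB:=A\cap B$, and $B_R$ is the ball of radius $R$ about the origin. The {\bf fractional interaction} of two disjoint sets is
$$ \I(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+s}},$$
and the {\bf fractional capillarity energy} of $F\subseteq H$ in a ball $B$ is
$$ \J(F,B):=\I(FB,F^cH)+\I(FB^c,F^cBH)+\sigma\,\I(FB,H^c).$$
A set $E\subseteq H$ is a {\bf local minimizer in $H$} if, for all $R>0$, one has $\I(EB_R,E^cB_R)<+\infty$ and $\J(E,B_R)\le\J(F,B_R)$ whenever $F\subseteq H$ agrees with $E$ outside $B_R$. It is a {\bf cone} if $\tau E=E$ for all $\tau>0$.

The main result is the following, see~\cite[Theorem~1.4]{DMV22}.

\begin{theorem}\label{MAIN}
Let $n=2$, and let $E$ be a cone, other than $\varnothing$ and $H$, which is a local minimizer in $H$. Then, up to the reflection $x_1\mapsto-x_1$,
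\begin{equation}\label{SECTOR}
E=\{x\in H:\ x_1>x_2\cot\vartheta\},
\end{equation}
where $\vartheta$ is the unique solution in $(0,\pi)$ of
\begin{equation}\label{YOUNG}
\begin{split}
&1+\sigma=\frac{(\sin\vartheta)^s\,M(\vartheta,s)}{M(\pi/2,s)},\\
\text{with }\;&M(\vartheta,s):=2\int_0^\vartheta\!\!\int_0^{+\infty}\frac{r\,dr\,d\alpha}{(r^2+2r\cos\alpha+1)^{\frac{2+s}2}}.
\end{split}
\end{equation}
\end{theorem}

Thus $E$ is a single sector of opening $\vartheta$. In the arXiv version of~\cite{DMV22} the cotangent in~\eqref{SECTOR} is misprinted as a cosine, and the trivial cones $\varnothing$ and $H$, which have no interface, are excluded tacitly.

The proof in~\cite{DMV22} first converts the problem into a weighted Dirichlet problem in one more dimension. It then applies the translation method of Savin and Valdinoci~\cite{SV13} on large balls, and gains energy through a harmonic replacement and the strong maximum principle for a degenerate equation. Finally, it takes the value of the angle from~\cite{MV17}, where it is obtained from the pointwise Euler--Lagrange equation.

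We keep the idea of~\cite{SV13} of comparing $E$ with a localized translate. For the fractional perimeter without a wall, this idea is known to work without the extension, see~\cite{BV16,CSV19}. The closest argument to ours is that of Cinti, Serra and Valdinoci~\cite[Section~2]{CSV19}: Lemma~\ref{LOWER} below is their inequality, which the wall does not affect, and Lemma~\ref{UPPER} is a qualitative form of their perturbation estimate.

What we add is the observation that this qualitative form proves all of Theorem~\ref{MAIN}. It says only that a horizontal deformation of size $\e$, with a fixed cutoff, costs $O(\e^2)$. If the cone is not a sector resting on the wall, then by homogeneity moving its vertex costs at least a multiple of $\e^{2-s}$. If it is a sector with the wrong angle, then by a central symmetry moving a piece of its interface in one of the two directions costs at least a multiple of~$\e$. So we need no energy estimates on large balls, no $BV$ estimates, no regularity theory and no principal values. The proof of Theorem~\ref{MAIN} quotes no result from the literature.

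\medskip

The other theorem of~\cite{DMV22} is a monotonicity formula. It plays no role in the proof of Theorem~\ref{MAIN}, but it too follows quickly from a smooth deformation. Write $X=(x,t)\in\R^n\times(0,+\infty)$, let $\BB_r\subset\R^{n+1}$ be the ball of radius $r$ about the origin, let $\BB_r^+:=\BB_r\cap\{t>0\}$, and let $\partial_\nu$ be the derivative in the direction $X/|X|$. The {\bf $s$-extension} of $E$ is
$$ U(x,t):=C_{n,s}\int_E\frac{t^s\,dy}{(|x-y|^2+t^2)^{\frac{n+s}2}},$$
where $C_{n,s}$ gives the kernel unit mass. We set
$$ \Phi_E(r):=r^{s-n}\left(\gamma\int_{\BB_r^+}t^{1-s}|\nabla U|^2\,dX+(\sigma-1)\,\I(EB_r,H^c)\right).$$
Here $\gamma=\gamma(n,s)>0$ is the normalizing constant in~\eqref{DIRICHLET} below, which is left implicit in~\cite{DMV22}.

\begin{theorem}\label{MONO}
Let $n\ge2$ and let $E$ be a local minimizer in $H$. Then, for $0<r<R$,
\begin{equation}\label{IDENTITY}
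\Phi_E(R)-\Phi_E(r)=2\gamma\int_{\BB_R^+\setminus\BB_r^+}|X|^{s-n}\,t^{1-s}|\partial_\nu U|^2\,dX.
\end{equation}
In particular, $\Phi_E$ is nondecreasing, and it is constant exactly when $E$ is a cone. Moreover, if $r_j\searrow0$ and $E/r_j\to E_0$ in $L^1_{\mathrm{loc}}(\R^n)$, then $E_0$ is a cone.
\end{theorem}

This is~\cite[Theorem~1.2]{DMV22}, with an identity in place of the differential inequality, together with its consequence for blow-ups. Deriving such identities from inner variations is a classical method; for nonlocal minimal surfaces see~\cite[Section~2.3]{CFS23} and the references there. Like~\cite{DMV22}, we rely here on the Dirichlet principle of~\cite{CRS10}. The convergence of the energies along the blow-up sequence~\cite[Lemma~5.1]{DMV22} is not needed.

Section~\ref{SEC2} contains the two lemmas on the energy of competitors. Theorem~\ref{MAIN} is proved in Section~\ref{SEC3}, and Theorem~\ref{MONO} in Section~\ref{SEC4}.

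\section{Two bounds on the energy excess}\label{SEC2}

In this section $E$ is a local minimizer in $H$, and we bound the energy of its competitors from above and from below. By translation and scaling,
\begin{equation}\label{WALL}
\int_{H^c}\frac{dy}{|x-y|^{n+s}}=\kappa\,x_n^{-s}\quad\text{for }x\in H,\qquad\text{where }\kappa:=\int_{H}\frac{dy}{|e_n+y|^{n+s}}.
\end{equation}
Hence, with $Q_B:=(\R^n\times\R^n)\setminus(B^c\times B^c)$,
\begin{equation}\label{ENERGY}
\J(F,B)=\iint_{Q_B}\frac{\chi_F(x)\,\chi_{F^cH}(y)}{|x-y|^{n+s}}\,dx\,dy+\sigma\kappa\int_{FB}x_n^{-s}\,dx.
\end{equation}
Since $s<1$, the last integral is finite, and so is $\I(B_R,B_R^c)$. Therefore $\J(E,B)$ is finite for every ball $B$.

If $F\subseteq H$ agrees with $E$ outside a ball $B$, we define its {\bf excess} by
$$\delta(F):=\J(F,B)-\J(E,B).$$
By~\eqref{ENERGY}, this quantity does not change when $B$ is enlarged. Thus $\delta(F)\ge0$, whatever the center of $B$.

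\begin{lemma}\label{UPPER}
Let $B$ be a ball, $\varphi\in C^\infty_c(B)$ and $T_\e(x):=x+\e\varphi(x)e_1$. Then
$$\delta(T_\e E)=O(\e^2)\qquad\text{as }\e\to0.$$
\end{lemma}

\begin{proof}
If $|\e|\,\|\nabla\varphi\|_{\infty}<1/2$, then $T_\e$ is a diffeomorphism of $\R^n$ which preserves $B$ and the coordinate $x_n$, and its Jacobian is $1+\e\partial_1\varphi$. Changing variables in~\eqref{ENERGY},
\begin{align*}
\J(T_\e E,B)={}&\iint_{Q_B}k_\e(x,y)\,\frac{\chi_E(x)\,\chi_{E^cH}(y)}{|x-y|^{n+s}}\,dx\,dy\\
&+\sigma\kappa\int_{EB}(1+\e\partial_1\varphi)\,x_n^{-s}\,dx,
\end{align*}
where
$$k_\e(x,y):=\frac{(1+\e\partial_1\varphi(x))\,(1+\e\partial_1\varphi(y))}{\left|\frac{x-y}{|x-y|}+\e\,\frac{\varphi(x)-\varphi(y)}{|x-y|}\,e_1\right|^{n+s}}.$$
The difference quotient of $\varphi$ is bounded, and the vector in the denominator has length at least $1/2$. So $k_\e$ and its first two derivatives in $\e$ are bounded uniformly in $(x,y)$. By dominated convergence, $\e\mapsto\delta(T_\e E)$ is of class $C^2$ near $0$. This function is nonnegative and vanishes at $0$, hence it is $O(\e^2)$.
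\end{proof}

The next inequality and its proof come from~\cite{CSV19}.

\begin{lemma}\label{LOWER}
If $F\subseteq H$ agrees with $E$ outside a ball $B$, then
$$\delta(F)\ge2\,\I(E\setminus F,F\setminus E).$$
\end{lemma}

\begin{proof}
The functions $c_A(x,y):=\chi_A(x)(1-\chi_A(y))$ satisfy
$$c_E+c_F=c_{E\cup F}+c_{E\cap F}+\chi_{E\setminus F}(x)\chi_{F\setminus E}(y)+\chi_{F\setminus E}(x)\chi_{E\setminus F}(y).$$
We integrate this against $|x-y|^{-n-s}$ over $Q_B\cap(H\times H)$, and we use $\chi_E+\chi_F=\chi_{E\cup F}+\chi_{E\cap F}$ in the last term of~\eqref{ENERGY}. The result is
$$\delta(F)=\delta(E\cup F)+\delta(E\cap F)+2\,\I(E\setminus F,F\setminus E),$$
and both excesses on the right are nonnegative.
\end{proof}

\section{Horizontal deformations and proof of Theorem~\ref{MAIN}}\label{SEC3}

We now let $n=2$ and apply Lemma~\ref{UPPER} with two choices of $\varphi$.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
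{\it Step 1: the cone is a sector.} Set
$$P:=E\setminus(E+e_1)\qquad\text{and}\qquad N:=(E+e_1)\setminus E.$$
Fix $\varphi\in C^\infty_c(B_3)$ with $\varphi=1$ in $B_2$. For small $\e>0$, the set $T_\e E$ agrees in $B_1$ with $E+\e e_1=\e(E+e_1)$, while $E=\e E$. Consequently,
$$E\setminus T_\e E\supseteq\e\,(PB_{1/\e})\qquad\text{and}\qquad T_\e E\setminus E\supseteq\e\,(NB_{1/\e}).$$
By the scaling of $\I$ and Lemmas~\ref{LOWER} and~\ref{UPPER},
$$2\,\e^{2-s}\,\I(PB_{1/\e},NB_{1/\e})\le\delta(T_\e E)=O(\e^2).$$
Dividing by $\e^{2-s}$ and letting $\e\searrow0$, we get $\I(P,N)=0$ by monotone convergence. So $P$ or $N$ is a null set, that is, $E-e_1\subseteq E$ or $E+e_1\subseteq E$. After a reflection we may assume the latter.

Being a cone, $E$ has the form $\{x\in H: x_1/x_2\in A\}$ for some $A\subseteq\R$. The inclusion $E+e_1\subseteq E$ then reads $\chi_A(a)\le\chi_A(a+1/x_2)$ for almost all $(a,x_2)\in\R\times(0,+\infty)$. Hence $\chi_A$ agrees almost everywhere with a nondecreasing function. As $E$ is neither $\varnothing$ nor $H$, it follows that $A=(\cot\vartheta,+\infty)$ for some $\vartheta\in(0,\pi)$. This is~\eqref{SECTOR}.

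\medskip

{\it Step 2: a balance condition on the interface.} We have $E=VH$, where $V:=\{x\in\R^2:x_1>x_2\cot\vartheta\}$. Let $p:=(\cos\vartheta,\sin\vartheta)\in\partial V$, and consider the continuous function
$$g(x):=\int_{H^c}\frac{\sigma+\chi_V(y)-\chi_{V^c}(y)}{|x-y|^{2+s}}\,dy,\qquad x\in H.$$
We claim that
\begin{equation}\label{BALANCE}
g(p)=0.
\end{equation}
If not, there is a ball $B\Subset H$ centered at $p$ in which $g$ has constant sign and $|g|\ge|g(p)|/2$. Take $\varphi\in C^\infty_c(B)$ nonnegative and radial about $p$, with $\varphi(p)>0$. Since $T_\e$ is increasing on each horizontal line, for small $|\e|$ we have
\begin{equation}\label{GRAPH}
V_\e:=T_\e V=\big\{x_1>x_2\cot\vartheta+\e\,\varphi(x_2\cot\vartheta,x_2)\big\},
\end{equation}
and $T_\e E=V_\e H$.

We compare the energy of $T_\e E$ with the fractional perimeter of $V_\e$, where
\begin{equation}\label{PER}
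\Per(F,B):=\iint_{Q_B}\frac{\chi_F(x)\,\chi_{F^c}(y)}{|x-y|^{n+s}}\,dx\,dy.
\end{equation}
In $\Per(V_\e,B)$, the pairs in $H\times H$ give the double integral in~\eqref{ENERGY} for $F=T_\e E$. Since $V_\e=V$ in $H^c$, the remaining pairs give
$$\I(V_\e B,V^cH^c)+\I(B,VH^c)-\I(V_\e B,VH^c).$$
Therefore
\begin{equation}\label{SPLIT}
\J(T_\e E,B)=\Per(V_\e,B)+\int_{V_\e B}g\,dx-\I(B,VH^c),
\end{equation}
and all the terms are finite.

The central symmetry $\rho(x):=2p-x$ preserves $B$ and $\varphi$, exchanges $V$ and $V^c$, and satisfies $\rho\circ T_\e=T_{-\e}\circ\rho$. So it maps $V_\e$ onto the complement of $V_{-\e}$, and thus $\Per(V_\e,B)=\Per(V_{-\e},B)$. From~\eqref{SPLIT} and~\eqref{GRAPH} we obtain, for small $\e>0$,
$$\big|\delta(T_{-\e}E)-\delta(T_\e E)\big|=\left|\int_{V_{-\e}\setminus V_\e}g\,dx\right|\ge\e\,|g(p)|\int_\R\varphi(a\cot\vartheta,a)\,da.$$
The last integral is positive, while the left-hand side is $O(\e^2)$ by Lemma~\ref{UPPER}. This contradiction proves~\eqref{BALANCE}.

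\medskip

{\it Step 3: the value of the angle.} We have $\sigma+\chi_V-\chi_{V^c}=1+\sigma-2\chi_{V^c}$ and $V^cH^c=-E$. So, by~\eqref{WALL}, condition~\eqref{BALANCE} says that
$$\frac{(1+\sigma)\,\kappa}{(\sin\vartheta)^s}=2\int_E\frac{dy}{|p+y|^{2+s}}=M(\vartheta,s),$$
where we substituted $y=r(\cos(\vartheta-\alpha),\sin(\vartheta-\alpha))$. The same substitution with $\vartheta=\pi/2$ gives $\kappa=M(\pi/2,s)$, and~\eqref{YOUNG} follows.

To see that $\vartheta$ is unique, note that in polar coordinates $(r,\beta)$ the sector $p+E$ is given by $0<\beta<\vartheta$ and $r>\sin\vartheta/\sin\beta$. Integrating in $r$,
$$(\sin\vartheta)^sM(\vartheta,s)=2(\sin\vartheta)^s\int_{p+E}\frac{dz}{|z|^{2+s}}=\frac2s\int_0^\vartheta(\sin\beta)^s\,d\beta.$$
(Integrals of this type also appear in~\cite{DDV22}.) Hence the right-hand side of the equation in~\eqref{YOUNG} increases continuously and strictly from $0$ to $2$ as $\vartheta$ goes from $0$ to $\pi$, and it takes the value $1+\sigma$ exactly once.
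\end{proof}

\section{Radial deformations and proof of Theorem~\ref{MONO}}\label{SEC4}

In this section $n\ge2$ is arbitrary, and $\Per$ is defined by~\eqref{PER}. We use two facts about the extension $U$ of a set $E$ whose fractional perimeter is finite in every ball, see~\cite[Proposition~7.1 and Lemma~7.2]{CRS10}. First, $t^{1-s}|\nabla U|^2$ is integrable in every $\BB_R^+$. Second, suppose that $\Per(F,B_R)<+\infty$, that $W$ has trace $\chi_F$ on $\{t=0\}$, and that $W=U$ outside a compact subset of $\BB_R$. Then
\begin{equation}\label{DIRICHLET}
\gamma\int_{\BB_R^+}t^{1-s}\big(|\nabla W|^2-|\nabla U|^2\big)\,dX\ge\Per(F,B_R)-\Per(E,B_R),
\end{equation}
where $\gamma>0$ depends only on $n$ and $s$.

\begin{proof}[Proof of Theorem~\ref{MONO}]
Fix $R>0$. For $F\subseteq H$, comparing~\eqref{ENERGY} with~\eqref{PER} gives
$$\J(F,B_R)=\Per(F,B_R)+(\sigma-1)\,\I(FB_R,H^c)-\I(FB_R^c,B_RH^c).$$
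The last term depends only on $F\setminus B_R$. So, by~\eqref{DIRICHLET} and the minimality of $E$, the pair $(U,E)$ minimizes
\begin{equation}\label{EXT}
\gamma\int_{\BB_R^+}t^{1-s}|\nabla W|^2\,dX+(\sigma-1)\kappa\int_{FB_R}x_n^{-s}\,dx
\end{equation}
among the pairs $(W,F)$ as above with $F\subseteq H$.

Let $\eta\in C_c^\infty([0,R))$ be constant near $0$. For small $|\e|$, the map $S_\e(X):=(1+\e\eta(|X|))X$ is a diffeomorphism preserving $H\times\{0\}$, so that $(U\circ S_\e^{-1},S_\e E)$ is such a pair. At radius $r$, this map stretches tangential directions by $\lambda:=1+\e\eta$ and the radial direction by $\mu:=\lambda+\e r\eta'$. After a change of variables, the value of~\eqref{EXT} on this pair is
\begin{align*}
&\gamma\int_{\BB_R^+}\lambda^{n-1-s}\mu\;t^{1-s}\left(|\nabla U|^2+\Big(\frac{\lambda^2}{\mu^2}-1\Big)|\partial_\nu U|^2\right)dX\\
&\qquad+(\sigma-1)\kappa\int_{EB_R}\lambda^{n-1-s}\mu\;x_n^{-s}\,dx.
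\end{align*}
Its derivative at $\e=0$ vanishes. Setting
$$m(r):=r^{n-s}\Phi_E(r),\qquad q(r):=\gamma\int_{(\partial\BB_r)\cap\{t>0\}}t^{1-s}|\partial_\nu U|^2\,d\mathcal{H}^n,$$
and noting that $m$ is absolutely continuous on $[0,R]$ with $m(0)=0$, we can write this as
$$\int_0^R\Big[\big((n-s)\eta+r\eta'\big)\,m'-2r\eta'q\Big]\,dr=0.$$
Now $\int_0^R\eta\,m'=-\int_0^R\eta'm$, and $\eta'$ is an arbitrary element of $C^\infty_c((0,R))$. Hence $rm'-(n-s)m=2rq$ almost everywhere. Equivalently, $\Phi_E'=2r^{s-n}q$ almost everywhere, which gives~\eqref{IDENTITY}. Since $q$ is lower semicontinuous by Fatou's Lemma, \eqref{IDENTITY} also shows that the lower derivative of $\Phi_E$ is at least $2r^{s-n}q(r)$ at every $r>0$.

By~\eqref{IDENTITY}, $\Phi_E$ is constant exactly when $U$ is homogeneous of degree zero. This happens exactly when $E$ is a cone, because the extension commutes with dilations and has trace $\chi_E$.

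Finally, $\Phi_E\ge-2\kappa\int_{B_1H}x_n^{-s}\,dx$, so the integrand in~\eqref{IDENTITY} is integrable up to the origin. The extensions $U_j(X)=U(r_jX)$ of $E/r_j$ therefore satisfy, for every $R>0$,
$$\int_{\BB_R^+}|X|^{s-n}t^{1-s}|\partial_\nu U_j|^2\,dX=\int_{\BB_{Rr_j}^+}|X|^{s-n}t^{1-s}|\partial_\nu U|^2\,dX\longrightarrow0.$$
For each $t>0$ the gradient of the extension kernel is integrable in $y$. Thus $\nabla U_j\to\nabla U_0$ pointwise, where $U_0$ is the extension of $E_0$. Fatou's Lemma gives $\partial_\nu U_0=0$, and so $E_0$ is a cone.
\end{proof}

For a volume-constrained minimizer in a bounded $C^1$ container, the blow-ups at a contact point subconverge to a local minimizer in a half-space, and so do the blow-ups of that limit~\cite[Theorem~A.2]{MV17}. The second limit is a cone by Theorem~\ref{MONO}, and by a diagonal argument it is a blow-up limit of the original droplet. This is the conclusion reached by the double blow-up in the proof of~\cite[Corollary~1.3]{DMV22}. We make no claim about arbitrary blow-up sequences in a curved container.

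\begin{thebibliography}{DMV22}

\bibitem[BV16]{BV16} C. Bucur and E. Valdinoci, \emph{Nonlocal diffusion and applications}, Lecture Notes of the Unione Matematica Italiana, vol.~20, Springer, 2016.

\bibitem[CRS10]{CRS10} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[CFS23]{CFS23} M. Caselli, E. Florit-Simon and J. Serra, \emph{Yau's conjecture for nonlocal minimal surfaces}, arXiv:2306.07100.

\bibitem[CSV19]{CSV19} E. Cinti, J. Serra and E. Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. \textbf{112} (2019), 447--504.

\bibitem[DDV22]{DDV22} A. De Luca, S. Dipierro and E. Valdinoci, \emph{Nonlocal capillarity for anisotropic kernels}, arXiv:2202.03823.

\bibitem[DMV17]{DMV17} S. Dipierro, F. Maggi and E. Valdinoci, \emph{Asymptotic expansions of the contact angle in nonlocal capillarity problems}, J. Nonlinear Sci. \textbf{27} (2017), 1531--1550.

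\bibitem[DMV22]{DMV22} S. Dipierro, F. Maggi and E. Valdinoci, \emph{Minimizing cones for fractional capillarity problems}, Rev. Mat. Iberoam. \textbf{38} (2022), 635--658. Statements are numbered as in arXiv:2008.06175.

\bibitem[MV17]{MV17} F. Maggi and E. Valdinoci, \emph{Capillarity problems with nonlocal surface tension energies}, Comm. Partial Differential Equations \textbf{42} (2017), 1403--1446.

\bibitem[SV13]{SV13} O. Savin and E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension $2$}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.

\end{thebibliography}

\end{document}
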